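\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definitions}{Definitions}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ab}{\overline A}

\begin{document}

\title[Cohomology of current Lie algebras]
{Low-dimensional cohomology of current Lie algebras without symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
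We give a short proof, valid over any field, of Zusmanovich's formula for the first
cohomology of a current Lie algebra with coefficients in a current module. For
abelian Lie algebras, one change of variables computes the cohomology in all
degrees. This corrects the published formula in degree two, and yields the
structure functions of loop manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a Lie algebra $L$ with a module $M$, and a unital commutative associative
algebra $A$ with a unital module $V$. The current Lie algebra $L\otimes A$ and its
current module $M\otimes V$ are given by
\[
[x\otimes a,y\otimes b]=[x,y]\otimes ab,\qquad
(x\otimes a)(m\otimes v)=xm\otimes av .
\]
The paper \cite{Z} contains three theorems on the cohomology of this module.
Theorem 2.1 there describes $H^1$ for arbitrary $L$, Theorem 3.7 describes $H^2$ for
abelian $L$, and Theorem 5.2 applies the latter to loop manifolds.

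Our main purpose is a simpler proof of the first of these, the only one concerning a
general current Lie algebra. We also settle the other two. Theorem 3.7 of \cite{Z}
is false as stated, so we give a counterexample and prove a correct formula under
the same hypotheses. Theorem 5.2 of \cite{Z} survives, although one of its
isomorphisms holds only as an abstract isomorphism of vector spaces. We do not treat
the partial results of \cite[\S 3]{Z} on $H^2$ for nonabelian $L$.

In \S 1 we record the role of the finiteness assumption. The formula for $H^1$ is
proved in \S 2. In \S 3, which is independent of \S 2, we compute the cohomology for
abelian $L$ and give the counterexample. Structure functions are the subject of
\S 4. No statement of \cite{Z} is used in the proofs.

The closest earlier arguments concern derivations of tensor products of perfect
algebras, described by Block \cite[Theorem 7.1]{Bl}, Benkart and Moody
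\cite[Theorem 1.1]{BM}, and Azam \cite{Az}. Our first step, subtracting from a
cocycle its $A$-linear part, is the one in \cite[Lemma 2.3]{Az}. Kodera \cite{Ko}
uses a similar normalization for evaluation modules. That $H^n(L,M)\otimes V$ embeds
in the cohomology of the current algebra is shown in \cite[Lemma 1.1]{Z2}; see also
\cite{GD}. The tools of \S 3, extension of scalars and the K\"unneth decomposition,
are classical. We have not found Theorem \ref{all} in the literature.

The method of \cite{Z} is to expand a cocycle into decomposable tensors, symmetrize
the cocycle equation, and partition the terms repeatedly by means of a lemma on
intersections of kernels. We use none of these steps. We keep $M\otimes V$ as a
single module on which $A$ acts, and separate the tensor factors only after the
cocycle equation has been solved. In degree one, the equation then becomes the
Leibniz rule after a single substitution. Perfectness of $L$, the centroid of the
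tensor product used in \cite{Az}, and restrictions on the characteristic all become
unnecessary.

\section*{Notations}

The ground field $K$ is arbitrary unless stated otherwise. Chevalley--Eilenberg
cochains, cocycles, coboundaries and cohomology are denoted by $C^n$, $Z^n$, $B^n$,
$H^n$. For vector spaces $X,Y$, the symbols $C^2(X,Y)$ and $S^2(X,Y)$ denote
alternating and symmetric bilinear maps $X\times X\to Y$. We write $M^L$ for the
invariants, $\Hom_L$ for homomorphisms of $L$-modules, and $\Der(A,V)$ for
derivations.

Throughout, $N=M\otimes V$. Here $L$ acts on the first factor and $A$ on the second.
These actions commute, and $(x\otimes a)w=axw$ for $w\in N$.

Put $\Ab=A/K1$, and let $\bar a$ be the class of $a$. Multilinear maps on $\Ab$ are
identified with maps on $A$ vanishing whenever an argument is $1$. Identifying
$v\in V$ with the map $a\mapsto av$, we have
\[
\Hom(A,V)=V\oplus\Hom(\Ab,V),\qquad \Der(A,V)\subseteq\Hom(\Ab,V).
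\]

The standing assumption of \cite{Z} will be imposed only where indicated:
\begin{equation}\tag{F}
\text{$L$ and $M$ are finite-dimensional, or $A$ and $V$ are.}
\end{equation}

\section{A remark from linear algebra}

Condition (F) serves only to write the answers as tensor products.

\begin{lemma}\label{fin}
Assume \textup{(F)}.
\begin{enumerate}
\item $\Hom_L(L,N)=\Hom_L(L,M)\otimes V$ and $H^p(L,N)=H^p(L,M)\otimes V$, and
likewise for $Z^p$. For this it also suffices that $L$ be finite-dimensional.
\item For any subspace $Y\subseteq\Hom(L,M)$,
\[
\Hom(\Ab,Y\otimes V)=Y\otimes\Hom(\Ab,V),\qquad
\Der(A,Y\otimes V)=Y\otimes\Der(A,V).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A linear map into a direct sum has only finitely many nonzero components if its
domain is finite-dimensional or the sum is finite. In (i), the $L$-module $N$ is a
sum of $\dim V$ copies of $M$, and $L$ or $V$ is finite-dimensional. In (ii), the
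$A$-module $Y\otimes V$ is a sum of $\dim Y$ copies of $V$, and $A$ or $Y$ is
finite-dimensional. All the conditions involved are checked componentwise.
\end{proof}

\section{The first cohomology group}

\begin{theorem}\label{first}
Assume \textup{(F)}. Then
\begin{multline}\label{h1}
H^1(L\otimes A,M\otimes V)\simeq
H^1(L,M)\otimes V\ \oplus\ \Hom_L(L,M)\otimes\Der(A,V)\\
\oplus\ \Hom(L/[L,L],M^L)\otimes\frac{\Hom(A,V)}{V+\Der(A,V)} .
\end{multline}
The space of $1$-cocycles is spanned by the following maps, which represent the
three summands in order:
\begin{enumerate}
\item $x\otimes a\mapsto\varphi(x)\otimes av$, with $\varphi\in Z^1(L,M)$, $v\in V$;
\item $x\otimes a\mapsto\varphi(x)\otimes\alpha(a)$, with $\varphi\in\Hom_L(L,M)$,
$\alpha\in\Der(A,V)$;
\item $x\otimes a\mapsto\varphi(x)\otimes\alpha(a)$, with
$\varphi\in\Hom(L/[L,L],M^L)$, $\alpha\in\Hom(A,V)$.
\end{enumerate}
\end{theorem}

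\begin{remark}
This is \cite[Theorem 2.1]{Z}, where the characteristic is assumed to differ from
$2$ and $3$. Earlier special cases, due to Santharoubane and Haddi, are listed
there.
\end{remark}

\begin{proof}
For a $1$-cochain $\Phi$, define $\Phi_a\colon L\to N$ by
$\Phi_a(x)=\Phi(x\otimes a)$. The cocycle condition is
\begin{equation}\label{coc}
\Phi_{ab}([x,y])=ax\,\Phi_b(y)-by\,\Phi_a(x).
\end{equation}
It implies $\Phi_1\in Z^1(L,N)$. Conversely, each $\varphi\in Z^1(L,N)$ extends to
the cocycle $\Phi_a=a\varphi$. The coboundaries $x\otimes a\mapsto axw$ are exactly
the extensions of the coboundaries of $L$. Hence
\[
H^1(L\otimes A,N)\simeq H^1(L,N)\oplus Z_0,
\]
where $Z_0$ is the space of cocycles with $\Phi_1=0$. By Lemma \ref{fin}(i), the
extended cocycles give type (i) and the first summand of \eqref{h1}.

Let $\Phi_1=0$. For $a=1$, equation \eqref{coc} says that every $\Phi_b$ belongs to
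$\Hom_L(L,N)$. Granted this, \eqref{coc} is equivalent to
\begin{equation}\label{leib}
\Phi_{ab}-a\Phi_b-b\Phi_a\quad\text{vanishes on }[L,L].
\end{equation}

Since $x\varphi(y)=\varphi([x,y])$ for $\varphi\in\Hom_L(L,M)$, the elements of
$\Hom_L(L,M)$ vanishing on $[L,L]$ form the subspace $P=\Hom(L/[L,L],M^L)$. Choose a
complement $Q$ to it. Then $\Hom_L(L,N)=(P\otimes V)\oplus(Q\otimes V)$ as
$A$-modules, and $P\otimes V$ consists of the homomorphisms vanishing on $[L,L]$. So
\eqref{leib} says precisely that the second component of $a\mapsto\Phi_a$ is a
derivation. By Lemma \ref{fin}(ii),
\[
Z_0=P\otimes\Hom(\Ab,V)\ \oplus\ Q\otimes\Der(A,V).
\]
Finally, write $\Hom(\Ab,V)=\Der(A,V)\oplus U$. Then
\[
Z_0=\Hom_L(L,M)\otimes\Der(A,V)\ \oplus\ P\otimes U,
\qquad U\simeq\frac{\Hom(A,V)}{V+\Der(A,V)} .
\]
This gives the other two summands, with cocycles of types (ii) and (iii). Every map
of type (iii) is a cocycle, as all terms of \eqref{coc} vanish for it.
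\end{proof}

The proof shows that \eqref{h1} also holds with $Z^1$ in place of $H^1$ on both
sides. Taking $M=L$ and $V=A$, we recover \cite[Corollary 2.2]{Z}.

\begin{corollary}
If $L$ or $A$ is finite-dimensional, and $Z(L)$ is the center of $L$, then, as a
vector space,
\begin{multline*}
\Der(L\otimes A)\simeq\Der(L)\otimes A\ \oplus\ \Hom_L(L,L)\otimes\Der(A)\\
\oplus\ \Hom(L/[L,L],Z(L))\otimes\frac{\End(A)}{A+\Der(A)} .
\end{multline*}
\end{corollary}

\section{The second cohomology group}

In this section $L$ is abelian. It costs nothing to treat all degrees at once.

\begin{theorem}\label{all}
For abelian $L$ and any $n\ge0$, with no finiteness assumption,
\begin{equation}\label{hn}
H^n(L\otimes A,N)\simeq\bigoplus_{p+q=n}
\Hom\Bigl({\textstyle\bigwedge^q}(L\otimes\Ab),\,H^p(L,N)\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Put $J=L\otimes\Ab$, and let the abelian Lie algebra $L\oplus J$ act on $N$ with $J$
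acting by zero. We show that $L\otimes A$ and $L\oplus J$ have isomorphic cochain
complexes.

Let $\mathfrak a$ be either of these algebras. Extension of scalars gives the free
$A$-module $\mathfrak a_A=A\otimes\mathfrak a$. We write its decomposable elements
as $c\cdot\xi$, and let them act on $N$ by $(c\cdot\xi)w=c(\xi w)$. A cochain on
$\mathfrak a$ extends uniquely to an alternating $A$-multilinear map on
$\mathfrak a_A$ with values in $N$. The formula
\begin{equation}\label{diff}
d\Phi(\xi_0,\dots,\xi_n)=
\sum_i(-1)^i\xi_i\,\Phi(\xi_0,\dots,\widehat{\xi_i},\dots,\xi_n)
\end{equation}
remains valid on $\mathfrak a_A$, because both sides are $A$-multilinear. Thus the
complex depends only on the $A$-module $\mathfrak a_A$ and its action on $N$.

Consider the $A$-linear map $(L\otimes A)_A\to(L\oplus J)_A$ given by
\begin{equation}\label{change}
1\cdot(x\otimes a)\ \longmapsto\ a\cdot x+1\cdot(x\otimes\bar a).
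\end{equation}
It preserves the action, since both sides act as $w\mapsto axw$. It is bijective,
with inverse
\[
1\cdot x\mapsto1\cdot(x\otimes1),\qquad
1\cdot(x\otimes\bar a)\mapsto1\cdot(x\otimes a)-a\cdot(x\otimes1).
\]
So the two complexes are isomorphic.

A cochain on $L\oplus J$ is a sum of components
$\Psi(x_1,\dots,x_p,\eta_1,\dots,\eta_q)$ with $x_i\in L$ and $\eta_j\in J$. As $J$
acts by zero, \eqref{diff} is the differential of $L$ applied in the variables
$x_i$, with the $\eta_j$ held fixed. The complex is therefore the direct sum over
$q$ of the complexes $\Hom(\bigwedge^qJ,C^\ast(L,N))$, shifted by $q$. The functor
$\Hom(\bigwedge^qJ,\,\cdot\,)$ is exact, and \eqref{hn} follows.
\end{proof}

The following statement replaces \cite[Theorem 3.7]{Z}.

\begin{theorem}\label{second}
Let $L$ be abelian and $\operatorname{char}K\ne2$, and assume \textup{(F)}. Then
\begin{align*}
H^2(L\otimes A,M\otimes V)\simeq{}&H^2(L,M)\otimes V\ \oplus\
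\Hom(L,H^1(L,M))\otimes\Hom(\Ab,V)\\
&\oplus\ C^2(L,M^L)\otimes S^2(\Ab,V)\ \oplus\ S^2(L,M^L)\otimes C^2(\Ab,V).
\end{align*}
The space of $2$-cocycles is spanned by the maps whose values at
$(x\otimes a,y\otimes b)$ are the following, one type for each summand:
\begin{enumerate}
\item $\varphi(x,y)\otimes abv$, with $\varphi\in Z^2(L,M)$, $v\in V$;
\item $\varphi(x,y)\otimes a\beta(b)-\varphi(y,x)\otimes b\beta(a)$, with
$\beta\in\Hom(\Ab,V)$ and $\varphi\colon L\times L\to M$ a bilinear map satisfying
$x\varphi(y,z)=y\varphi(x,z)$;
\item $\varphi(x,y)\otimes\alpha(a,b)$, with $\varphi\in C^2(L,M^L)$,
$\alpha\in S^2(\Ab,V)$;
\item $\varphi(x,y)\otimes\alpha(a,b)$, with $\varphi\in S^2(L,M^L)$,
$\alpha\in C^2(\Ab,V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under \eqref{change}, a $2$-cochain $\Psi$ on $L\oplus J$ corresponds to
\begin{multline*}
\Phi(x\otimes a,y\otimes b)=ab\,\Psi(x,y)\\
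+\bigl(a\,\Psi(x,y\otimes\bar b)-b\,\Psi(y,x\otimes\bar a)\bigr)
+\Psi(x\otimes\bar a,y\otimes\bar b).
\end{multline*}
By the preceding proof, $\Psi$ is a cocycle if and only if its three components lie
in $Z^2(L,N)$, $\Hom(J,Z^1(L,N))$ and $\Hom(\bigwedge^2J,N^L)$, respectively. Both
assertions now follow from \eqref{hn} and Lemma \ref{fin}(i), on separating the
tensor factors by means of
\[
{\textstyle\bigwedge^2}J=
({\textstyle\bigwedge^2}L\otimes S^2\Ab)\oplus(S^2L\otimes{\textstyle\bigwedge^2}\Ab)
\]
and $\Hom(X\otimes X',Y\otimes Y')=\Hom(X,Y)\otimes\Hom(X',Y')$. The last equality
holds when $X,Y$ or $X',Y'$ are finite-dimensional, which (F) guarantees here.
\end{proof}

For comparison, \cite[Theorem 3.7]{Z} asserts that the same cohomology is isomorphic
to
\begin{multline}\label{old}
H^2(L,M)\otimes V\ \oplus\ \mathscr H\otimes\Der(A,V)\ \oplus\
C^2(L,M^L)\otimes\frac{S^2(A,V)}{V\oplus\Der(A,V)}\\
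\oplus\ S^2(L,M^L)\otimes\frac{C^2(A,V)}{E}\ \oplus\
\frac{\mathit{Sym}^2+\mathit{SB}^2}{\mathit{SB}^2}\otimes E .
\end{multline}
Here $\mathscr H$ is the image of $C^2(L,M^L)$ in $H^2(L,M)$, and $E$ consists of
the maps $a\beta(b)-b\beta(a)$ with $\beta\in\Hom(A,V)$. The space $\mathit{Sym}^2$
consists of the $\varphi\in S^2(L,M)$ with $x\varphi(y,z)=y\varphi(x,z)$, and
$\mathit{SB}^2$ of the maps $x\psi(y)+y\psi(x)$ with $\psi\in\Hom(L,M)$. That
theorem also asserts that all cocycles are spanned by those of our type (i), those
with values in $M^L\otimes V$, and those in $\mathit{Sym}^2\otimes E$. Both
assertions fail.

\begin{example}
Let $\operatorname{char}K\ne2$. Let $L$ be abelian with basis $x,y$, and let $M$
have basis $e,f$, with $xe=f$ and $xf=ye=yf=0$. Take $A=K[t]/(t^2)$ and
$V=A/(t)=K$.

The cohomology can be found directly. Among the four basis vectors of $L\otimes A$,
only $x\otimes1$ acts nontrivially. If $\xi$ is the corresponding vector of the dual
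basis, the differential is $\omega\otimes e\mapsto(\xi\wedge\omega)\otimes f$,
$\omega\otimes f\mapsto0$. It has rank $3$ on both $C^1$ and $C^2$, and
$\dim C^2=12$. So $\dim H^2=6$, in agreement with Theorem \ref{all}.

Now evaluate \eqref{old}. We have $M^L=Kf$, $H^2(L,M)\simeq M/Kf$ and
$\mathscr H=0$. The spaces $\Der(A,V)$ and $E=C^2(A,V)$ have dimension $1$, and
$S^2(A,V)$ has dimension $3$. The space $\mathit{Sym}^2$ is defined by
$\varphi(x,y),\varphi(y,y)\in Kf$, and has dimension $4$. Its subspace
$\mathit{SB}^2$ is defined by $\varphi(x,x),\varphi(x,y)\in Kf$ and
$\varphi(y,y)=0$, and has dimension $2$. So \eqref{old} has dimension
$1+0+1+0+2=4$.

Finally, the cochain with $\Phi(x\otimes1,y\otimes t)=e$, vanishing on the other
unordered pairs of basis vectors, is a cocycle. All the cocycles listed in
\cite[Theorem 3.7]{Z}, and all coboundaries, take a value in $Kf$ on this pair.
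\end{example}

\begin{remark}
There are two sources of the discrepancy. In type (ii) of Theorem \ref{second}, the
map $\varphi$ need not be symmetric, nor a sum of a symmetric and a skew-symmetric
solution. Also, formula (3.4) of \cite{Z} factors out the image of one component of
the differential, and that image need not consist of coboundaries.
\end{remark}

\section{Structure functions}

Now $K=\mathbb C$. Let $T=\g_{-1}$ be a finite-dimensional vector space, and
$\g_0\subseteq\mathfrak{gl}(T)$ a Lie subalgebra. The Cartan prolongation
$\g=\bigoplus_{j\ge-1}\g_j$ is defined inductively: for $j\ge0$, the space
$\g_{j+1}$ consists of the linear maps $u\colon T\to\g_j$ with $[u(x),y]=[u(y),x]$,
and $[u,x]=u(x)$. The \emph{structure functions of order $k$} form the part
$H^{k,2}$ of $H^2(T,\g)$ represented by cocycles with values in $\g_{k-2}$. See
\cite[Chapter VII]{St} for their geometric meaning.

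We use the following known description of the prolongation attached to an
irreducible compact Hermitian symmetric space $X$ with tangent space $T$. If $X$ has
rank $1$, then $\g_0=\mathfrak{gl}(T)$, and $\g$ is the algebra of polynomial vector
fields on $T$. If $X$ has rank $>1$, then $\g_j=0$ for $j\ge2$
\cite[Proposition 4.2]{Go}. As in \cite[\S 5]{Z}, the structure functions of the
loop manifold $X^{S^1}$ are those of the pair $(T\otimes A,\g_0\otimes A)$ with
$A=\mathbb C[t,t^{-1}]$.

\begin{definitions}
For $\psi\in\Hom(T,\g_0)$ and $\beta\in\End(A)$, put
\[
\psi_\pm(x,y)=[x,\psi(y)]\pm[y,\psi(x)],\qquad
\beta_\pm(a,b)=a\beta(b)\pm b\beta(a).
\]
Let $B_\pm$ and $E_\pm$ be the spaces of all $\psi_\pm$ and all $\beta_\pm$,
respectively. Thus $H^{1,2}=C^2(T,T)/B_-$. Put $SH^{1,2}=S^2(T,T)/B_+$ and
$B'=\{\psi_-\mid\psi_+=0\}$.

Setting $a=1$ shows that $\beta\mapsto\beta_+$ is injective, and that $\beta_-=0$
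exactly when $\beta$ is multiplication by an element of $A$. Hence
$E_-\simeq\End(A)/A$, and we may regard $A\oplus\Der(A)$ as a subspace of $E_+$.

A structure function is \emph{induced} if it is a linear combination of classes of
cocycles $\varphi(x,y)\otimes abc$, with $\varphi\in Z^2(T,\g)$ and $c\in A$. Fix a
complement $D\simeq H^{1,2}$ to $B_-$ in $C^2(T,T)$. The classes of elements of
$D\otimes S^2(A,A)$ are \emph{almost induced}.
\end{definitions}

\begin{proposition}\label{prol}
For any $A$, the prolongation of $(T\otimes A,\g_0\otimes A)$ is $\g\otimes A$. Its
structure functions of order $k\ge2$ are all induced, and form the space
$H^{k,2}\otimes A$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{all} to $L=T$ and $N=\g\otimes A$. The isomorphism \eqref{hn}
respects the grading of the values, since the action of $A$ does. Also
$H^p(T,N)=H^p(T,\g)\otimes A$ by Lemma \ref{fin}(i).

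By the definition of the prolongation, $H^0(T,\g)$ and $H^1(T,\g)$ have no component
with values in $\g_j$ for $j\ge0$. By \eqref{hn}, $H^0(T\otimes A,N)$ and
$H^1(T\otimes A,N)$ then have no component with values in $\g_j\otimes A$ for
$j\ge0$. This says exactly that $\g\otimes A$ is the prolongation. For $n=2$, only
the summand $H^2(T,N)$ of \eqref{hn} can have such components, and by \eqref{change}
it consists of induced classes.
\end{proof}

The next statement is \cite[Theorem 5.2]{Z}.

\begin{theorem}\label{loops}
Let $X$ be an irreducible compact Hermitian symmetric space, and
$A=\mathbb C[t,t^{-1}]$. The structure functions of $X^{S^1}$ have the following
properties.
\begin{enumerate}
\item Those of order greater than $3$ vanish.
\item The quotient of those of order $1$ by the almost induced ones is isomorphic,
as a vector space, to
\[
B_-\otimes\frac{S^2(A,A)}{A\oplus\Der(A)}\ \oplus\
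S^2(T,T)\otimes\frac{C^2(A,A)}{E_-}\ \oplus\ SH^{1,2}\otimes\frac{\End(A)}{A}.
\]
\item In rank $1$, the last summand is zero.
\item In rank $1$, the almost induced ones and those of orders $2$ and $3$ are zero.
\item In rank $>1$, those of orders $2$ and $3$ are induced.
\end{enumerate}
\end{theorem}

\begin{proof}
In rank $1$, the complex $C^\ast(T,\g)$ is the polynomial de Rham complex with
values in $T$, so $H^2(T,\g)=0$ by the Poincar\'e lemma. In rank $>1$, we have
$H^{k,2}=0$ for $k\ge4$, because $\g_{k-2}=0$. Proposition \ref{prol} now gives (i),
(iv) and (v). In rank $1$, every bilinear map $T\times T\to T$ has the form
$[x,\psi(y)]$. Hence $B_+=S^2(T,T)$, which is (iii).

For (ii), note that every $2$-cochain with values in $T\otimes A$ is a cocycle.
These cochains form the space
\[
C^2(T,T)\otimes S^2(A,A)\ \oplus\ S^2(T,T)\otimes C^2(A,A),
\]
and the coboundaries among them are spanned by
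\begin{equation}\label{cob}
2d(\psi\otimes\beta)=\psi_-\otimes\beta_++\psi_+\otimes\beta_- .
\end{equation}
The space $R$ in question is therefore the quotient of
$B_-\otimes S^2(A,A)\oplus S^2(T,T)\otimes C^2(A,A)$ by the elements \eqref{cob}.
Projection to the second summand maps $R$ onto
\[
\frac{S^2(T,T)\otimes C^2(A,A)}{B_+\otimes E_-},
\]
which is isomorphic to the sum of the last two summands in (ii).

The kernel of this projection is $B_-\otimes S^2(A,A)$ modulo the coboundaries with
zero second component. The kernel of the linear map
$\psi\otimes\beta\mapsto\psi_+\otimes\beta_-$ is spanned by the tensors with
$\psi_+=0$ or $\beta_-=0$. So these coboundaries form $B'\otimes E_++B_-\otimes A$,
and the kernel of the projection is isomorphic to
\begin{equation}\label{exact}
B'\otimes\frac{S^2(A,A)}{E_+}\ \oplus\ \frac{B_-}{B'}\otimes\frac{S^2(A,A)}{A}.
\end{equation}

So far $A$ could be arbitrary. For $A=\mathbb C[t,t^{-1}]$, the quotient of
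$S^2(A,A)$ by any subspace of $E_+$ has dimension $2^{\aleph_0}$. Indeed, $S^2(A,A)$
has cardinality $2^{\aleph_0}$. Its subspace $S^2(\Ab,A)$ contains a copy of
$\mathbb C^{\mathbb N}$, and meets $E_+$ trivially, because $\beta_+(1,\cdot)=0$
forces $\beta=0$. Hence \eqref{exact} is isomorphic to the first summand in (ii).
\end{proof}

\begin{remarks}
(i) The last step is only a count of dimensions. It is \eqref{exact}, rather than
the first summand in Theorem \ref{loops}(ii), that describes the cocycles. For
example, in rank $1$ with $\dim T\ge2$ we have $B'=B_-=C^2(T,T)\ne0$. Then
$\varphi\otimes\beta_+$ is a coboundary for all $\varphi\in B_-$ and all $\beta$,
including $\beta=d^2/dt^2$, which lies outside $A\oplus\Der(A)$.

(ii) Our almost induced structure functions are the summand
$H^{1,2}\otimes S^2(A,A)$ that bears this name in the proof of
\cite[Theorem 5.2]{Z}. The definition preceding that theorem allows all of
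$C^2(T,T)$ in place of $D$. With that reading, part (iv) would fail for
$\dim T\ge2$, since by \eqref{exact} these classes would form the nonzero space
$C^2(T,T)\otimes(S^2(A,A)/E_+)$.
\end{remarks}

\end{document}
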